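# The Hunt–Muckenhoupt–Wheeden theorem for Schrödinger operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L=-\Delta+V$ on $\mathbb R^n$, $n\ge3$, with $V\in RH_{n/2}$. We determine all weights $w$ for which $\nabla L^{-1/2}$ is bounded on $L^p(w)$. For $V\in RH_n$ the answer is Muckenhoupt's condition with the Green function of $L$ inserted. Equivalently, $w$ is a classical $A_p$ weight times a subcritical Agmon weight. We prove Bailey's conjecture on exponential weights, for both the Riesz transform and the heat maximal operator. For the harmonic oscillator, each of these operators is bounded on $L^p(w)$ exactly when $w=w_0e^{p\phi}$ with $w_0\in A_p$ and $|\nabla\phi(x)|\le\kappa|x|$ for some $\kappa<1$.

## 1. Introduction

Throughout, $n\ge3$, $1<p<\infty$, and $L=-\Delta+V$, where $V\ge0$ is a nonzero potential in the reverse Hölder class $RH_{n/2}$. Put
$$\mathcal R=\nabla L^{-1/2},\qquad H^*f=\sup_{t>0}e^{-tL}|f|.$$
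A weight is a measurable function with $0<w<\infty$ a.e., and $\sigma=w^{1-p'}$. Boundedness on $L^p(w)$ means the norm inequality for $f\in L^2\cap L^p(w)$. We write $\langle f\rangle_E$ for the average of $f$ over $E$, and $w(E)=\int_Ew$. Set
$$\rho(x)=\sup\{r:\ r^{2-n}V(B(x,r))\le1\},\qquad m=1/\rho,\qquad B_x=B(x,\rho(x)).$$
Let $d$ be the distance with length element $m(x)|dx|$.

For $V=0$, the theorems of Muckenhoupt, Hunt–Muckenhoupt–Wheeden and Coifman–Fefferman say that each of $\mathcal R$ and $H^*$ is bounded on $L^p(w)$ if and only if $w\in A_p$. We study the corresponding problem for $L$.

### Previous results

Shen [S1] developed the unweighted theory. Bongioanni, Harboure and Salinas [BHS1] obtained weighted bounds when the $A_p$ characteristic of $B(x,r)$ grows polynomially in $r/\rho(x)$. Tang [T] treated further operators and commutators for these weights; see also [BHS2].

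Bailey [B] introduced the larger classes $S_{p,c}$, defined by
$$\langle w\rangle_{\mathcal B}^{1/p}\langle\sigma\rangle_{\mathcal B}^{1/p'}\le Ce^{cr}\quad\text{for all $d$-balls $\mathcal B$ of radius $r$}.$$
He raised the problem of characterizing the weights for $\mathcal R$ and $H^*$. He conjectured [B, Conjecture 1.1] that for $V\in RH_n$ there are $c_1,c_2>0$ with
$$S_{p,c_1}\subset\{w:\ T\text{ is bounded on }L^p(w)\}\subset S_{p,c_2},\qquad T=\mathcal R,\ H^*.\tag{1.1}$$
For $\mathcal R$ he proved the left inclusion, and the right one for constant $V$. For $H^*$ he proved (1.1) when $V$ is bounded above and below. The later papers [DLT1, DLT2, HYYZ] give sufficient conditions for singular integrals with exponentially decaying kernels. To our knowledge, no necessary and sufficient condition was known, even for $V=1$ or $V=|x|^2$.

### New results

Let $\Gamma$ and $\Gamma^0$ be the Green functions of $L$ and $-\Delta$. Put $G=\Gamma/\Gamma^0\in(0,1]$, with $G(x,x)=1$. For $\theta\ge0$ define
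$$[w]_{p,\theta}=\sup_{B}\frac1{|B|}\int_B\Big(\frac1{|B|}\int_BG(x,y)^{\theta p'}\sigma(y)\,dy\Big)^{p-1}w(x)\,dx,$$
where $B$ ranges over all Euclidean balls.

**Definition.** We write $w\in A_p(L)$ if $[w]_{p,\theta}<\infty$ for some $\theta<1$.

We also use the local Riesz potential $I_\rho f(x)=\int_{B_x}|x-y|^{1-n}f(y)\,dy$ and the function $U=I_\rho V$.

**Theorem A.**

1. *Let $V\in RH_n$. Then $\nabla L^{-1/2}$ is bounded on $L^p(w)$ if and only if $w\in A_p(L)$. The same holds for $L^{-1/2}\nabla$.*
2. *Let $V\in RH_{n/2}$. Then $\nabla L^{-1/2}$ is bounded on $L^p(w)$ if and only if $w\in A_p(L)$ and*
$$\|U\,I_\rho f\|_{L^p(w)}\le C\|f\|_{L^p(w)}\qquad(f\ge0).\tag{T}$$

Condition (T) is a local two-weight inequality for the classical Riesz potential, of the kind characterized by Sawyer's testing conditions [Sa]. With $w=1$, part 2 gives an exact criterion for $L^p$ boundedness for each individual potential.

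Write $w\in A_p^{\rm loc}$ if the $A_p$ condition holds uniformly on the balls $B(x,r)$ with $r\le\rho(x)$. Put $\bar w(x)=\langle w\rangle_{B_x}$, and consider the condition
$$w\in A_p^{\rm loc}\quad\text{and}\quad\bar w(x)\le C\,G(x,y)^{-p\theta}\,\bar w(y)\ \text{ for all }x,y.\tag{$W_\theta$}$$

**Theorem B.** *The following are equivalent.*

1. *$w\in A_p(L)$.*
2. *$(W_\theta)$ holds for some $\theta<1$.*
3. *$w=w_0e^{p\phi}$, where $w_0\in A_p(\mathbb R^n)$, $\phi\in W^{1,2}_{\rm loc}$ has uniformly bounded oscillation on the balls $B_x$, and for some $\kappa<1$*
$$\int|\nabla\phi|^2u^2\le\kappa^2\int\big(|\nabla u|^2+Vu^2\big)\qquad\text{for all real }u\in C_c^\infty.\tag{1.2}$$

**Theorem C.**

1. *If $w\in A_p(L)$, then $H^*$ is bounded on $L^p(w)$.*
2. *If $H^*$ is bounded on $L^p(w)$, then $(W_\theta)$ holds for every $\theta>1$.*
3. *$w\in A_p(L)$ if and only if $H^*$ is bounded on $L^p(w^{1+\varepsilon})$ for some $\varepsilon>0$.*
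4. *Bailey's conjecture (1.1) is true. For $H^*$ it holds for all $V\in RH_{n/2}$.*

For general $V$ we do not decide whether boundedness of $H^*$ alone forces $w\in A_p(L)$. It does for slowly varying potentials, such as $|x|^a$ with $a\ge0$.

**Theorem D.** *Let $V\in RH_n$ be continuous. Suppose that $V$ is positive and $C^1$ outside a compact set, and that $\nabla(V^{-1/2})\to0$ at infinity. The following are equivalent.*

1. *$\mathcal R$ is bounded on $L^p(w)$.*
2. *$H^*$ is bounded on $L^p(w)$.*
3. *$w=w_0e^{p\phi}$, where $w_0\in A_p(\mathbb R^n)$, $\phi$ is locally Lipschitz, and $|\nabla\phi|\le\kappa\sqrt V$ a.e. for some $\kappa<1$.*

For example, when $V=|x|^2$, the weight $e^{a|x|^2}$ is admissible exactly for $|a|<p/2$.

Finally, we extend the commutator theorem of [T, BHS2] for $\mathcal R$ to all admissible weights and prove its converse. Recall that $b\in BMO_\infty(\rho)$ means that $\langle|b-\langle b\rangle_B|\rangle_B\le C(1+r/\rho(x))^C$ for all $B=B(x,r)$.

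**Theorem E.** *Let $V\in RH_n$, $w\in A_p(L)$, and let $b\in L^1_{\rm loc}$ be real. Then $[b,\mathcal R]$, defined on $L^\infty_c$, is bounded in the $L^p(w)$ norm if and only if $b\in BMO_\infty(\rho)$.*

### The main idea

The known upper and lower bounds for $G$ have different constants in the exponent, so using them directly loses the exact growth rate. Instead we show that the kernel of $mL^{-1/2}$ is much smaller than its own square far from the diagonal (Lemma 4.1). It follows that every weighted bound for this operator improves by a factor $e^{\varepsilon d}$. This gain absorbs all polynomial losses and turns a norm inequality into a condition on pairs of balls. The argument is in the spirit of Simon's proof of exponential decay of correlations [Si].

## 2. Preliminaries

Implicit constants may depend on $n,p,V$, on the weight, and on fixed parameters such as $M$ and $\varepsilon$. We write $\mathcal M$ for the Hardy–Littlewood maximal operator, $I_1f=|\cdot|^{1-n}*f$, and
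$$\mathcal E(u)=\int|\nabla u|^2+Vu^2,\qquad N=N(x,y)=1+|x-y|/\rho(x).$$

### Known facts

By [S1, §1], $V$ is doubling and lies in $RH_q$ for some $q>n/2$, and $V(B_x)=\rho(x)^{n-2}$. Moreover, for some $\delta\in(0,1)$ and $l_0>0$,
$$r^{2-n}V(B(x,r))\lesssim(r/\rho(x))^\delta\qquad(r\le M\rho(x)),\tag{2.1}$$
$$N^{-l_0}\lesssim\rho(y)/\rho(x)\lesssim N^{l_0/(l_0+1)},\tag{2.2}$$
$$\int m^2u^2\lesssim\mathcal E(u).\tag{2.3}$$
The operator $\mathcal R$ is bounded on $L^\gamma$ for $1<\gamma\le2$, and is a Calderón–Zygmund operator if $V\in RH_n$ [S1].

By [S2] (see also [B, §§1–2]), there are $a_0,a_1>0$ with
$$N^{1/(l_0+1)}\lesssim1+d\lesssim N^{l_0+1},\qquad e^{-a_1d}\lesssim G\lesssim e^{-a_0d}.\tag{2.4}$$
In particular, for all $C,\varepsilon>0$,
$$N^C\lesssim e^{\varepsilon d},\qquad N^C\lesssim G^{-\varepsilon}.\tag{2.5}$$

The heat kernel $p_t$ of $L$ lies between $0$ and the Gaussian $p_t^0$. For each integer $l\ge0$,
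$$|\partial_t^lp_t(x,y)|\lesssim t^{-l-n/2}e^{-c|x-y|^2/t},\qquad p_t(x,y)\lesssim t^{-n/2}\big(1+t/\rho(x)^2\big)^{-l}.\tag{2.6}$$
See [D] for the first bound and [K, DZ2] for the second.

By [DZ1] we may fix a covering of $\mathbb R^n$ by balls $B_j=B_{x_j}$, of radii $\rho_j$, such that the dilates $MB_j$ have bounded overlap for each $M$.

The class $A_p^{\rm loc}$ is unchanged if $\rho$ is replaced by a constant multiple. If $w\in A_p^{\rm loc}$, then $w|_{MB_x}$ extends to an $A_p$ weight on $\mathbb R^n$, uniformly in $x$ [BHS1]. Thus the classical weighted inequalities hold uniformly on these balls. Also $\bar\sigma^{1/p'}\approx\bar w^{-1/p}$, and $\bar w\approx\bar w(x)$ on $MB_x$.

### Positive solutions

Put $U_r(x)=\int_{B(x,r)}V(z)|x-z|^{1-n}dz$. Since $V(B_x)=\rho(x)^{n-2}$, we have $U\ge m$. For $r\le M\rho(x)$, (2.1) gives
$$U_r(x)\lesssim U(x),\qquad\langle U_{3r}\rangle_{B(x,r)}\lesssim r^{-1}.\tag{2.7}$$
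If $V\in RH_n$, then $V\in RH_q$ for some $q>n$, and Hölder's inequality gives $U\approx m$.

Let $\nu\in\{n,n+1\}$. For $X\in\mathbb R^\nu$, let $x$ denote its first $n$ coordinates, and regard $V$ as a function on $\mathbb R^\nu$. Integrating out the extra variable and using (2.1), we get, for $r\le M\rho(x)$,
$$\int_{|Z-X|<r}\frac{V(z)\,dZ}{|X-Z|^{\nu-2}}\lesssim\Big(\frac r{\rho(x)}\Big)^\delta,\qquad\int_{|Z-X|<r}\frac{V(z)\,dZ}{|X-Z|^{\nu-1}}\lesssim U_r(x).\tag{2.8}$$

**Lemma 2.1.** *Let $\mathbb B\subset\mathbb R^\nu$ be a ball with center $X_0$ and radius $r\le M\rho(x_0)$, and let $0\le s\le M/r$. Let $u\ge0$ be a continuous weak solution of $\Delta u=(V+s^2)u$ in $2\mathbb B$. Then*
$$\sup_{\mathbb B}u+r^\delta[u]_{C^\delta(\mathbb B)}\lesssim\inf_{\mathbb B}u,\qquad|\nabla u(X)|\lesssim\big(r^{-1}+U_{3r}(x)\big)u(X)\quad\text{in }\mathbb B.$$
*When $\nu=n+1$, the gradient bound holds a.e. on every horizontal slice.*

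*Proof.* The first inequality in (2.8) is a Kato condition, uniform after rescaling. So Harnack's inequality [AS, CFG] holds on $\frac32\mathbb B$. There, write $u$ as a harmonic function minus the Newtonian potential of $(V+s^2)u1_{\frac32\mathbb B}$. Both terms are $O(\inf_{\mathbb B}u)$. Interior estimates control the harmonic term. For the potential, (2.1) gives the Hölder bound and (2.8) gives the gradient bound. ∎

Consequently, for $x'\in B_x$ and $y'\in B_y$,
$$G(x',y')\approx G(x,y),\qquad\Gamma(x',y')\gtrsim G(x,y)\,(\rho(x)N)^{2-n}.\tag{2.9}$$
Indeed, if $N$ is bounded, then $G\approx1$ by (2.4). Otherwise $|x-y|\gg\rho(x)+\rho(y)$, and Harnack's inequality applies in each variable.

### The kernel of $L^{-1/2}$

Let $\Gamma_s$ be the Green function of $L+s^2$. The kernel of $L^{-1/2}$ is
$$k(x,y)=\frac1{\sqrt\pi}\int_0^\infty p_t(x,y)\frac{dt}{\sqrt t}=\frac2\pi\int_0^\infty\Gamma_s(x,y)\,ds.\tag{2.10}$$
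It is at most the free kernel $k^0=c_n|x-y|^{1-n}$. Hence $L^{-1/2}f\in W^{1,2}$ for $f\in L^\infty_c$, and its gradient is $\mathcal Rf$. Integration by parts in $t$ gives
$$Lk(\cdot,y)=-\frac1{2\sqrt\pi}\int_0^\infty p_t(\cdot,y)\frac{dt}{t^{3/2}}\le0\qquad\text{on }\mathbb R^n\setminus\{y\}.\tag{2.11}$$

For $X=(x,\tau)\in\mathbb R^{n+1}$, define $k(X,y)$ by inserting $e^{-\tau^2/4t}$ in the first integral of (2.10). This is twice the Green function of $-\partial_\tau^2+L$ with pole $Y=(y,0)$. So Lemma 2.1 applies to it away from $Y$. By (2.7),
$$|\nabla_xk(x,y)|\lesssim U(x)\,k(x,y)\qquad\text{if }|x-y|\gtrsim\rho(x).\tag{2.12}$$

The next lemma is a variant of estimates in [S1].

**Lemma 2.2.** *If $r=|X-Y|\le M\rho(y)$, then*
$$0\le(k^0-k)(X,y)\lesssim r^{1-n}(r/\rho(y))^\delta,\qquad k(X,y)\approx r^{1-n},$$
$$|\nabla_x(k^0-k)(X,y)|\lesssim r^{1-n}U(x)+r^{-n}(r/\rho(y))^\delta.$$

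*Proof.* Duhamel's formula gives
$$(k^0-k)(X,y)=c\int_{\mathbb R^{n+1}}|X-Z|^{1-n}V(z)k(Z,y)\,dZ.$$
Let $\mathbb B$ be the ball about $Y$ of radius $4M\rho(y)$. The contribution of $Z\notin\mathbb B$ is harmonic in $\mathbb B$ and lies between $0$ and $k^0$. On $\frac14\mathbb B$ it is therefore $O(\rho(y)^{1-n})$, with gradient $O(\rho(y)^{-n})$.

For $Z\in\mathbb B$ use $k(Z,y)\lesssim|Z-Y|^{1-n}$. One of $|X-Z|$ and $|Z-Y|$ is at least $r/2$. So by (2.8), the region $|Z-Y|<2r$ contributes $O(r^{1-n}(r/\rho(y))^\delta)$. A shell $|Z-Y|\approx t\ge2r$ contributes $O(t^{1-n}(t/\rho(y))^\delta)$. Summing over dyadic $t$ proves the first bound.

For the gradient the kernel is $|X-Z|^{-n}$. By (2.7) and (2.8), the region $|Z-Y|\ge r/2$ contributes $O(r^{1-n}U(x))$, and the region $|Z-Y|<r/2$ contributes $O(r^{-n}(r/\rho(y))^\delta)$.

The first bound gives $k\approx r^{1-n}$ for small $r/\rho(y)$. A Harnack chain gives the remaining range. ∎

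**Lemma 2.3.** *For every $\theta\in(0,1)$,*
$$\sup_{t>0}p_t(x,y)\lesssim|x-y|^{-n}G(x,y)^\theta,\qquad k(x,y)\lesssim|x-y|^{1-n}G(x,y)^\theta.$$

*Proof.* Let $r=|x-y|$ and $F(t)=p_t(x,y)$. Then $\|F\|_{1}\approx Gr^{2-n}$, and $\|F^{(l)}\|_\infty\lesssim r^{-n-2l}$ by (2.6). Taylor's formula on $[t,t+h]$ and the equivalence of norms on polynomials give
$$\|F\|_\infty\lesssim h^{-1}\|F\|_1+h^l\|F^{(l)}\|_\infty\qquad(h>0).$$
Taking $h=r^2G^{1/(l+1)}$ gives $\|F\|_\infty\lesssim r^{-n}G^{l/(l+1)}$, which proves the first bound. For the second, split (2.10) at $t=r^2$. Use the first bound for $t<r^2$. The remaining integral is at most $\Gamma(x,y)/r$. ∎

## 3. The class $A_p(L)$

**Lemma 3.1.** *Let $\theta\ge0$. Then $(W_\theta)$ implies $[w]_{p,\theta}<\infty$, which in turn implies $(W_{\theta'})$ for every $\theta'>\theta$.*

*Proof.* Assume $(W_\theta)$. Balls $B=B(x_0,r)$ with $r\le\rho(x_0)$ are controlled because $G\le1$. If $r>\rho(x_0)$, the balls $B_j$ meeting $B$ have radii $O(r)$ by (2.2), so their total volume is $O(|B|)$. For $x\in B_i$, summing over these $j$ gives
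$$\int_BG(x,y)^{\theta p'}\sigma(y)\,dy\lesssim\sum_j|B_j|\,G(x_i,x_j)^{\theta p'}\bar w(x_j)^{1-p'}\lesssim|B|\,\bar w(x_i)^{1-p'}.$$
The quantity defining $[w]_{p,\theta}$ is thus at most $C|B|^{-1}\sum_{B_i\cap B\ne\emptyset}w(B_i)/\bar w(x_i)\lesssim1$.

Conversely, let $[w]_{p,\theta}<\infty$. Since $G\approx1$ on $B_x\times B_x$, we have $w\in A_p^{\rm loc}$. Take a ball of radius $O(\rho(x)N)$ containing $B_x\cup B_y$. Restrict the outer integral to $B_x$ and the inner one to $B_y$. This gives $G^{p\theta}\bar w(x)/\bar w(y)\lesssim N^C$. Now use (2.5). ∎

The case $\theta=0$ gives two facts:

* **(F1)** If $w\in A_p^{\rm loc}$ and $\bar w\approx1$, then $w\in A_p$.
* **(F2)** Every $A_p$ weight satisfies $(W_\varepsilon)$ for all $\varepsilon>0$.

**Proof of Theorem B.** Lemma 3.1 shows that 1 and 2 are equivalent.

*2 implies 3.* We use the supersolution construction of [DFP]. Put $\phi_0=\frac1p\log\bar w$, choose $\lambda>1$ with $\lambda\theta<1$, and define
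$$g_\pm(x)=\int\Gamma(x,y)\,m(y)^2e^{\pm\lambda\phi_0(y)}dy.$$
By $(W_\theta)$, (2.2) and (2.5),
$$e^{\mp\lambda\phi_0(x)}g_\pm(x)\lesssim\int G(x,y)^{1-\lambda\theta}|x-y|^{2-n}m(y)^2dy\lesssim1.$$
The integral over $B_x$ gives the reverse bound, so $g_\pm\approx e^{\pm\lambda\phi_0}$.

We have $Lg_\pm=m^2e^{\pm\lambda\phi_0}\ge0$, so $g_\pm\in W^{2,q}_{\rm loc}\subset C\cap W^{1,2}_{\rm loc}$. Testing $Lg_\pm\ge0$ against $u^2/g_\pm$ gives
$$\|\nabla u-u\nabla\log g_\pm\|_2^2\le\mathcal E(u).$$
By the triangle inequality, $\phi=\frac1{2\lambda}\log(g_+/g_-)$ satisfies (1.2) with $\kappa=1/\lambda$. The difference $\phi-\phi_0$ is bounded. Hence $\phi$ has uniformly bounded oscillation on the balls $B_x$, and $we^{-p\phi}\in A_p$ by (F1).

*3 implies 2.* This is Agmon's argument [A]. Inequality (1.2) extends to the form domain of $L$. Choose $\lambda>1$ with $\lambda\kappa<1$, and let $\psi$ be a bounded truncation of $\lambda\phi$. Put $u=(L+\varepsilon)^{-1}1_{B_y}$ and $v=e^\psi u$. Since $u\nabla\psi\in L^2$, both $v$ and $e^{2\psi}u$ lie in the form domain. Testing the equation against $e^{2\psi}u$ gives
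$$(1-\lambda^2\kappa^2)\mathcal E(v)\le\mathcal E(v)-\int|\nabla\psi|^2v^2\le\int_{B_y}e^\psi v.$$
By (2.3), $\|mv\|_2\lesssim\|\rho e^\psi1_{B_y}\|_2$. Let $\varepsilon\to0$, remove the truncation, and restrict the left side to $B_x$. By (2.9),
$$e^{\lambda(\phi(x)-\phi(y))}G(x,y)\lesssim N^C.$$
With (F2) and (2.5), this gives $(W_\theta)$ for every $\theta>1/\lambda$. ∎

The next lemma controls the nonlocal parts of our operators.

**Lemma 3.2.** *Assume $(W_\theta)$, let $\theta'>\theta$, and put $S_if=\rho_i^{-n}\int G(x_i,y)^{\theta'}|f(y)|\,dy$. Then*
$$\sum_iw(B_i)(S_if)^p\lesssim\|f\|^p_{L^p(w)}.$$

*Proof.* Let $c_j=\|f1_{B_j}\|_{L^p(w)}$ and $G_{ij}=G(x_i,x_j)$. By Hölder's inequality,
$$\int_{B_j}|f|\le c_j\sigma(B_j)^{1/p'}\lesssim c_j|B_j|\,w(B_j)^{-1/p}.$$
With $\varepsilon=(\theta'-\theta)/2$, it follows that
$$w(B_i)^{1/p}S_if\lesssim\sum_jN(x_i,x_j)^CG_{ij}^{\theta'-\theta}c_j\lesssim\sum_jG_{ij}^\varepsilon c_j.$$
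The matrix $(G_{ij}^\varepsilon)$ is symmetric. Its row sums are at most $C\int G(x_i,y)^\varepsilon m(y)^ndy\lesssim1$, so it is bounded on $\ell^p$. ∎

## 4. Self-improvement

**Lemma 4.1.** *If $|x-y|\ge4\rho(x)$, then*
$$\int k(x,z)\,m(z)\,k(z,y)\,dz\ \gtrsim\ k(x,y)\,\log\frac{|x-y|}{4\rho(x)}.$$

*Proof.* Let $u=k(\cdot,y)$, let $\rho(x)\le r\le|x-y|/4$, and put $s=1/r$. Take a standard cutoff $\chi\in C_c^\infty(B(x,2r))$ with $\chi=1$ on $B(x,r)$. Let $\Omega=B(x,2r)\setminus B(x,r)$. By (2.11),
$$(L+s^2)(\chi u)\le s^2\chi u-u\Delta\chi-2\nabla\chi\cdot\nabla u\le Cs^2u1_{B(x,2r)}+Cs|\nabla u|1_\Omega.$$
Formula (2.11) also shows that $Lu$ is locally bounded away from $y$. Thus $u\in W^{2,q}_{\rm loc}$ there, and $\chi u$ lies in the domain of $L$. Applying $\Gamma_s$ and evaluating at $x$, we get
$$u(x)\lesssim s^2\int_{B(x,2r)}\Gamma_s(x,z)u(z)\,dz+s\int_\Omega\Gamma_s(x,z)|\nabla u(z)|\,dz.\tag{4.1}$$

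On $B(x,2r)$, (2.2) gives $\rho(z)\lesssim r$, that is, $s\lesssim m(z)$. Choose a fixed $c>0$ such that $c\rho(z)\le r/4$ there. By Besicovitch's theorem, cover $\Omega$ by balls $E=B(z,c\rho(z))$, $z\in\Omega$, with bounded overlap.

The balls $2E$ avoid $x$ and $y$. By Lemma 2.1 and (2.7), $\Gamma_s(x,\cdot)$ is comparable to a constant on $E$, and $\int_E|\nabla u|\lesssim\int_Emu$. Thus both terms of (4.1) are at most $Cs\int\Gamma_s(x,z)m(z)u(z)\,dz$. We have shown that
$$\frac{u(x)}s\lesssim\int\Gamma_s(x,z)\,m(z)u(z)\,dz\qquad\text{for }\frac4{|x-y|}\le s\le\frac1{\rho(x)}.$$
Integrate in $s$ and use (2.10). ∎

**Proposition 4.2.** *If $w\in A_p^{\rm loc}$ and $mL^{-1/2}$ is bounded on $L^p(w)$, then $w\in A_p(L)$.*

*Proof.* Let $K(x,y)=m(x)k(x,y)$, and let $A$ be its operator norm on $L^p(w)$. Write $\circ$ for composition of kernels. By Lemma 4.1 and (2.4), there is $D>0$ such that
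$$K\circ K\ge10A\,K\qquad\text{wherever }d\ge D.$$

Fix $\tau>0$. Put $K_\varepsilon=e^{\varepsilon\min(d,\tau)}K$, and let $F(\varepsilon)$ be its operator norm on $L^p(w)$. Since $\min(d,\tau)$ is bounded, $F$ is finite and continuous, with $F(0)=A$. Since $\min(d,\tau)$ satisfies the triangle inequality,
$$K_\varepsilon\le e^{\varepsilon D}K+\frac1{10A}K_\varepsilon\circ K_\varepsilon.$$
For $0\le\varepsilon\le\varepsilon_0:=D^{-1}\log2$, this gives
$$F(\varepsilon)\le2A+\frac{F(\varepsilon)^2}{10A}.$$
This excludes $F(\varepsilon)=3A$. By continuity, $F(\varepsilon_0)<3A$. Letting $\tau\to\infty$, we find that $\widetilde K=e^{\varepsilon_0d}K$ is bounded on $L^p(w)$.

Now $\Gamma=k\circ k$, and $m(x)/m(z)\lesssim e^{\varepsilon_0d(x,z)/2}$ by (2.2) and (2.5). Therefore
$$e^{\varepsilon_0d(x,y)/2}\,m(x)^2\,\Gamma(x,y)\lesssim(\widetilde K\circ\widetilde K)(x,y).$$
Apply the kernel on the left to $1_{B_y}$, restrict to $B_x$, and use (2.9). This yields
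$$\big(\bar w(x)/\bar w(y)\big)^{1/p}\lesssim N^Ce^{-\varepsilon_0d/2}G^{-1}\lesssim e^{-\varepsilon_0d/4}G^{-1}\lesssim G^{-1+\varepsilon_0/(4a_1)}.$$
So $(W_\theta)$ holds for some $\theta<1$. ∎

## 5. Proof of Theorem A

### 5.1. Sufficiency

Assume (T) and $(W_\theta)$, and fix $\theta'\in(\theta,1)$. By truncation and Fatou's lemma, it suffices to treat $f\in L_c^\infty$.

Fix $j$, and write $f=f_1+f_2$ with $f_1=f1_{2B_j}$. Let $\mathcal R_0$ be the classical Riesz transform. On $B_j$, Lemma 2.2 gives
$$|\mathcal Rf_1|\lesssim|\mathcal R_0f_1|+\mathcal Mf_1+U\,I_1|f_1|,$$
and $I_1|f_1|\lesssim I_\rho|f|+\rho_jS_jf$. By (2.12) and Lemma 2.3, $|\mathcal Rf_2|\lesssim\rho_jU\,S_jf$ on $B_j$.

Testing (T) on $1_{2B_j}$ gives $\int_{B_j}(\rho_jU)^pw\lesssim w(B_j)$. The classical weighted bounds on $2B_j$ now give
$$\int_{B_j}|\mathcal Rf|^pw\lesssim\int_{2B_j}|f|^pw+\int_{B_j}(U\,I_\rho|f|)^pw+w(B_j)(S_jf)^p.$$
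Sum over $j$, using (T) and Lemma 3.2.

### 5.2. Necessity of the local $A_p$ condition

Assume that $\mathcal R$ is bounded on $L^p(w)$. When $V\notin RH_n$, its kernel need not be pointwise close to that of $\mathcal R_0$. We therefore work with a quotient of two solutions.

For any ball $E$, normalized truncations of $\sigma1_E$ show that
$$\inf\Big\{\int f^pw:\ 0\le f\in L^\infty,\ f=0\text{ off }E,\ \int f=1\Big\}\le\sigma(E)^{1-p}.\tag{5.1}$$
This also holds if $\sigma(E)=\infty$.

Let $B=B(x_0,r)$ with $r\le\eta\rho(x_0)$, where $\eta$ is small, and let $B_\pm=B\pm10re_1$. Take bounded $f_\pm\ge0$ supported in $B_\pm$ with $\int f_\pm=r^{n-1}$. Put
$$u_\pm(X)=\int k(X,y)f_\pm(y)\,dy,$$
and define $u_\pm^0$ in the same way from $k^0$. Let $\mathbb B\subset\mathbb R^{n+1}$ be the ball with center $(x_0,0)$ and radius $r$. By Lemma 2.2, on $4\mathbb B$ we have $u_\pm\approx u_\pm^0\approx1$ and $|u_\pm-u_\pm^0|\lesssim\eta^\delta$.

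The quotient $v=u_+/u_-$ is a weak solution of $\operatorname{div}(u_-^2\nabla v)=0$ in $4\mathbb B$. By Lemma 2.1, the coefficient $u_-^2$ has bounded rescaled $C^\delta$ norm on $2\mathbb B$. Schauder estimates [GT, §8.11] bound the rescaled $C^{1,\delta}$ norm of $v$ on $\mathbb B$, uniformly in $\eta$ and $f_\pm$. The same bound holds for $v^0=u_+^0/u_-^0$. Since $|v-v^0|\lesssim\eta^\delta$, interpolation shows that $r|\nabla(v-v^0)|\to0$ uniformly as $\eta\to0$.

On $B$, direct differentiation gives $\pm\partial_1u_\pm^0\gtrsim1/r$, so $\partial_1v^0\gtrsim1/r$. For small $\eta$ we get $\partial_1v\gtrsim1/r$, and hence
$$|\mathcal Rf_+|+|\mathcal Rf_-|\gtrsim1/r\quad\text{a.e. on }B.$$
The weighted bound and (5.1) give
$$w(B)\lesssim|B|^p\big(\sigma(B_+)^{1-p}+\sigma(B_-)^{1-p}\big).\tag{5.2}$$

Next, take a bounded $f\ge0$ supported in $B$ with $\int f=r^{n-1}$. Let $\chi\ge0$ be a standard bump function on $B_\pm$. Then $|\int\chi\,\partial_1(-\Delta)^{-1/2}f|\gtrsim r^{n-1}$. By integration by parts and Lemma 2.2, replacing $-\Delta$ with $L$ changes this integral by $O(\eta^\delta r^{n-1})$. Thus, for small $\eta$,
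$$r^{n-1}\lesssim\int_{B_\pm}|\mathcal Rf|\lesssim\|f\|_{L^p(w)}\,\sigma(B_\pm)^{1/p'}.$$
By (5.1), $\sigma(B)\lesssim\sigma(B_\pm)$. Now (5.2) gives $w(B)\lesssim|B|^p\sigma(B)^{1-p}$. In particular $w(B)$ and $\sigma(B)$ are finite, and $w\in A_p^{\rm loc}$.

### 5.3. Necessity of $A_p(L)$

Let $Q_j$ be the cube with center $x_j$ and side $M\rho_j$, where $M$ is so large that $B_x\subset Q_j$ for all $x\in B_j$. Choose $\gamma\in(1,\min(p,2))$ such that the extensions of $w|_{3Q_j}$ lie uniformly in $A_{p/\gamma}$. For $0\le f\in L_c^\infty$ put
$$\Phi_j=\mathcal M(1_{3Q_j}\mathcal Rf)+\mathcal M(1_{3Q_j}f^\gamma)^{1/\gamma}.$$
The assumed bound for $\mathcal R$ gives
$$\sum_j\int_{Q_j}\Phi_j^p\,w\lesssim\int f^pw.\tag{5.3}$$

Fix $j$ and write $Q=Q_j$, $\Phi=\Phi_j$. For a dyadic subcube $P$ of $Q$, with side $\ell(P)$ and center $x_P$, set
$$v_P=\ell(P)\langle V\rangle_P,\qquad u_P=L^{-1/2}(f1_{(3P)^c}).$$
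By (2.11), $\Delta u_P\ge Vu_P$ inside $3P$. Test this against a cutoff that is supported in $2P$ and equals $1$ on $P$. Using Harnack's inequality for $k$, and then the $L^\gamma$ bound for $\mathcal R$, we obtain
$$v_P\sup_Pu_P\lesssim\langle|\nabla u_P|\rangle_{2P}\lesssim\langle|\mathcal Rf|\rangle_{2P}+\langle f^\gamma\rangle_{3P}^{1/\gamma}\lesssim\inf_P\Phi.\tag{5.4}$$

Take $P=Q$. On $Q$ we have $v_Q\gtrsim m$ and $m\,I_1(f1_{3Q})\lesssim\Phi$. Hence $mL^{-1/2}f\lesssim\Phi$ on $Q$. By (5.3), $mL^{-1/2}$ is bounded on $L^p(w)$. Proposition 4.2 gives $w\in A_p(L)$.

### 5.4. Necessity of (T)

Keep the notation of §5.3, and put
$$\beta_P=\int_{3Q\setminus3P}\frac{f(y)\,dy}{|x_P-y|^{n-1}},\qquad\lambda_P=v_P\beta_P,\qquad\Sigma=\sum_P\lambda_P1_P.$$
By Lemma 2.2, $\beta_P\lesssim u_P(x_P)$. Thus (5.4) gives $\lambda_P\lesssim\inf_P\Phi$.

Let $x\in B_j$. Since $V$ is doubling, $U(x)\lesssim\sum_{P\ni x}v_P$. For each $P\ni x$ we have $I_\rho f(x)\lesssim\beta_P+\ell(P)\Phi(x)$. Finally, $\sum_{P\ni x}\ell(P)v_P\lesssim1$ by (2.1). Therefore
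$$U\,I_\rho f\lesssim\Sigma+\Phi\quad\text{on }B_j.\tag{5.5}$$

We claim that every dyadic $P_0\subset Q$ satisfies
$$\sum_{P\subset P_0}\lambda_P|P|\lesssim|P_0|\inf_{P_0}\Phi.\tag{5.6}$$
For $P\subset P_0$ we have
$$\beta_P\lesssim\beta_{P_0}+\int_{3P_0\setminus3P}|x_P-y|^{1-n}f(y)\,dy.$$
The first term contributes $O(\lambda_{P_0}|P_0|)$, because $\sum_{P\subset P_0}\ell(P)V(P)=2\ell(P_0)V(P_0)$. For $y\in3P_0$, summing a geometric series and using (2.8) gives
$$\sum_{P\subset P_0,\ y\notin3P}\frac{\ell(P)V(P)}{|x_P-y|^{n-1}}\lesssim\int_{P_0}\frac{V(z)\,dz}{|z-y|^{n-2}}\lesssim1.$$
So the second term contributes $O(\int_{3P_0}f)$. This proves (5.6).

Let $g\ge0$ be bounded and supported in $Q$. Applying (5.6) to the maximal cubes with $\langle g\rangle_P>t$, we get
$$\int\Sigma g=\int_0^\infty\sum_{\langle g\rangle_P>t}\lambda_P|P|\,dt\lesssim\int_Q\Phi\,\mathcal Mg.$$
The operator $\mathcal M$ is bounded on $L^{p'}(Q,\sigma)$. By duality, $\|\Sigma\|_{L^p(Q,w)}\lesssim\|\Phi\|_{L^p(Q,w)}$. Now (5.5), (5.3) and monotone convergence give (T). Part 2 is proved.

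### 5.5. The case $V\in RH_n$

Here $U\approx m$, so $U\,I_\rho f\lesssim\mathcal M(f1_{Q_j})$ on $B_j$. Thus (T) holds for every $w\in A_p^{\rm loc}$. The statement about $L^{-1/2}\nabla$ follows by duality, because $(W_\theta)$ for $(w,p)$ is equivalent to $(W_\theta)$ for $(\sigma,p')$. ∎

## 6. Proof of Theorem C

**Part 1.** Assume $(W_\theta)$ and fix $\theta'\in(\theta,1)$. By Lemma 2.3, $H^*f\lesssim\mathcal M(f1_{2B_j})+S_jf$ on $B_j$. Apply Lemma 3.2.

**Part 2.** Let $B=B(x_0,r)$ with $r\le\rho(x_0)$. On $B\times B$ we have $\Gamma\gtrsim r^{2-n}$, while
$$\int_{Mr^2}^\infty p_t\,dt\le C_nM^{1-n/2}r^{2-n}.$$
For a large fixed $M$, it follows that $\int_0^{Mr^2}p_t\,dt\gtrsim r^{2-n}$. Hence $H^*f\gtrsim\langle|f|\rangle_B$ on $B$. By (5.1), $w\in A_p^{\rm loc}$.

Now let $x'\in B_x$ and $y'\in B_y$. For $\tau\ge1$, (2.6) gives
$$\int_{\tau\rho(x)^2}^\infty p_t(x',y')\,dt\le C_l\,\tau^{-l}\rho(x)^{2-n}.$$
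Take $\tau=C_l'(N^{n-2}/G(x,y))^{1/l}$ with $C_l'$ large. By (2.9), this tail is at most $\Gamma(x',y')/2$. So on $B_x$,
$$H^*1_{B_y}\ge\frac1{\tau\rho(x)^2}\int_0^{\tau\rho(x)^2}e^{-tL}1_{B_y}\,dt\gtrsim N^{-C}G(x,y)^{1+1/l}.$$
The weighted bound and (2.5) give $(W_\theta)$ for all $\theta>1+1/l$, and $l$ is arbitrary.

**Part 3.** If $w^{1+\varepsilon}\in A_p^{\rm loc}$, then $w\in A_p^{\rm loc}$. The converse holds for small $\varepsilon$, by the reverse Hölder inequality. For weights in $A_p^{\rm loc}$, the arithmetic and geometric means over $B_x$ are comparable. So when both weights lie in $A_p^{\rm loc}$, condition $(W_\theta)$ for $w$ is equivalent to $(W_{(1+\varepsilon)\theta})$ for $w^{1+\varepsilon}$. Apply parts 1 and 2.

**Part 4.** A $d$-ball $\mathcal B$ with center $x$ and radius $r\le1$ lies between two Euclidean balls of radii comparable to $r\rho(x)$ [B, §2]. Thus the $S_{p,c}$ condition for $r\le1$ is equivalent to $A_p^{\rm loc}$. For $r\ge1$, (2.2) and (2.4) give
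$$\rho(x)^n\lesssim|\mathcal B|\le\sum_{B_j\cap\mathcal B\ne\emptyset}|B_j|\lesssim r^C\rho(x)^n.$$

Let $w\in S_{p,c}$. Using the $d$-ball about $x$ of radius $d(x,y)+C$, we get
$$(\bar w(x)/\bar w(y))^{1/p}\lesssim N^Ce^{cd}\lesssim N^CG^{-c/a_0}.$$
So $S_{p,c}\subset A_p(L)$ for $c<a_0$. This gives the left inclusions in (1.1).

If $\mathcal R$ or $H^*$ is bounded on $L^p(w)$, then $(W_2)$ holds. Hence $(\bar w(x_j)/\bar w(x))^{\pm1/p}\lesssim e^{2a_1r}$ whenever $B_j$ meets $\mathcal B$. Summing over these balls gives
$$\langle w\rangle_{\mathcal B}^{1/p}\langle\sigma\rangle_{\mathcal B}^{1/p'}\lesssim r^Ce^{4a_1r}\qquad(r\ge1).$$
Thus $w\in S_{p,5a_1}$. ∎

## 7. Proof of Theorem D

Put $h=V^{-1/2}$ near infinity. The hypothesis implies that
$$V_z(x):=h(z)^2\,V(z+h(z)x)\to1\quad\text{locally uniformly in $x$, as }|z|\to\infty.\tag{7.1}$$
Hence $\rho\approx h$ near infinity, and $\sqrt V\lesssim m$ everywhere. So statement 3 implies statement 3 of Theorem B. By Theorems A, B and C, 3 implies 1 and 1 implies 2.

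It remains to show that 2 implies 3. Assume that $H^*$ has norm $A<\infty$ on $L^p(w)$. By Theorem C, $w\in A_p^{\rm loc}$. Put $\varphi=\frac1p\log w$ and $\phi_0=\frac1p\log\bar w$. The local $A_p$ condition gives
$$\langle|\varphi-\phi_0(x)|\rangle_{MB_x}\lesssim1.\tag{7.2}$$

**Step 1: limits at infinity.** Let $\varphi_z(x)=\varphi(z+h(z)x)-\phi_0(z)$. Let $\psi_z=\zeta*\varphi_z$, where $\zeta$ is a smooth probability density supported in the unit ball. By (7.1) and (7.2), there is a constant $C_1$ with the following property. For each $M$ and all sufficiently large $|z|$,
$$|\nabla\psi_z(x)|\le C_1,\qquad\big|\psi_z(x)-\phi_0(z+h(z)x)+\phi_0(z)\big|\le C_1\qquad(|x|\le M).\tag{7.3}$$

For a real function $\psi$ define
$$H_\psi g(x)=\sup_{t>0}\int e^{-t}p_t^0(x-y)\,e^{\psi(x)-\psi(y)}|g(y)|\,dy.$$
Let $\mathcal C$ be the set of $C_1$-Lipschitz functions $\psi$ with $\|H_\psi\|_{L^p\to L^p}\le A$. This set is invariant under Euclidean motions and addition of constants. It is closed under pointwise limits, by Fatou's lemma. It is also closed under averaging of translates, by convexity of the exponential and Minkowski's inequality.

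We claim that every locally uniform limit of $\psi_z$ along a sequence $|z|\to\infty$ lies in $\mathcal C$. Fix $M$ and $\varepsilon$. By (7.1) and the Feynman–Kac formula, for large $|z|$ the heat kernel of $-\Delta+V_z$ is at least $(1-\varepsilon)e^{-t}p^0_t(x-y)$ when $|x|,|y|,t\le M+1$. So $H_{\varphi_z}$, truncated to this range, has norm at most $A/(1-\varepsilon)$. By averaging, the same holds for $H_{\psi_z}$ truncated to $|x|,|y|,t\le M$. Pass to the limit in $z$, and then let $M\to\infty$ and $\varepsilon\to0$. This proves the claim.

**Step 2: linear functions.** If $\psi(x)=a\cdot x$ with $|a|\ge1$, then $\psi\notin\mathcal C$. Indeed, the kernel in $H_\psi$ is
$$e^{(|a|^2-1)t}p_t^0(x-y-2ta).$$
So $H_\psi1_{B(0,2r)}\gtrsim1$ on $\bigcup_{0<t<r^2}B(2ta,r)$. This set has measure at least $cr^{n+1}$. Let $r\to\infty$.

**Step 3: a uniform gap.** There are $\ell>0$ and $\kappa_0\in(0,1)$ such that $|\psi(x)-\psi(y)|\le\kappa_0\ell$ whenever $\psi\in\mathcal C$ and $|x-y|=\ell$.

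Suppose not. Then for each integer $l\ge2$ there is $\psi_l\in\mathcal C$ with $\psi_l(le_1)-\psi_l(0)\ge l-1$. Let
$$E_l=[0,l]\times[0,\sqrt l\,]^{n-1},\qquad\tilde\psi_l(x)=\langle\psi_l\rangle_{x+E_l}-\langle\psi_l\rangle_{E_l},\qquad \xi_l=\langle\nabla\psi_l\rangle_{E_l}.$$
Then $\tilde\psi_l\in\mathcal C$. The Lipschitz bound gives
$$\xi_l\cdot e_1\ge1-Cl^{-1/2},\qquad|\nabla\tilde\psi_l(x)-\xi_l|\le C|x|\,l^{-1/2}.$$
A subsequence of $\tilde\psi_l$ therefore converges to a linear function $a\cdot x$ with $|a|\ge1$. This contradicts Step 2.

It follows that $|\psi(x)-\psi(0)|\le\kappa_0|x|+C_1\ell$ for all $\psi\in\mathcal C$ and all $x$.

**Step 4: conclusion.** Fix $\kappa_0<\kappa_1<\kappa<1$, and then fix $M$ with $(\kappa_1-\kappa_0)M>C_1(\ell+2)$. By Steps 1 and 3, (7.1), (7.3) and the Arzelà–Ascoli theorem, there is an open ball $\Omega$ such that
$$|\phi_0(z')-\phi_0(z)|\le\kappa_1M,\qquad\sqrt{V(z')}\ge\frac{\kappa_1}\kappa\sqrt{V(z)}$$
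whenever $z\notin\Omega$ and $|z'-z|\le Mh(z)$.

Cut a curve lying outside $\Omega$ at its successive exits from the balls $B(z,Mh(z))$, where $z$ is the previous cut point. Each complete piece has $\int\sqrt V\,ds\ge\kappa_1M/\kappa$. So $\phi_0$ changes along the curve by at most $\kappa\int\sqrt V\,ds+M$. For a curve meeting $\Omega$, apply this before the first visit and after the last, and use that $\phi_0$ is bounded on $\overline\Omega$.

Let $d_V(x,y)$ be the infimum of $\int\sqrt V\,ds$ over curves joining $x$ and $y$. We have shown that
$$|\phi_0(x)-\phi_0(y)|\le\kappa\,d_V(x,y)+C.$$
Put $\phi(x)=\inf_y\big(\phi_0(y)+\kappa\,d_V(x,y)\big)$. Then $\phi-\phi_0$ is bounded, $\phi$ is locally Lipschitz, and $|\nabla\phi|\le\kappa\sqrt V$ a.e. By (F1), $we^{-p\phi}\in A_p$. ∎

## 8. Proof of Theorem E

We first make an observation. Suppose that $b$ has uniformly bounded mean oscillation on the balls $B(x,r)$ with $r\le\eta\rho(x)$. By (2.2), the segment from $x$ to $y$ is covered by a chain of $O(N^{l_0+1})$ balls $\eta B_z$ in which consecutive balls overlap substantially. Hence
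$$|\langle b\rangle_{\eta B_x}-\langle b\rangle_{\eta B_y}|\lesssim N^{l_0+1}.\tag{8.1}$$
Covering larger balls by the balls $\eta B_y$ with bounded overlap, we conclude that $b\in BMO_\infty(\rho)$.

**Sufficiency.** Let $b\in BMO_\infty(\rho)$ and $b_i=\langle b\rangle_{B_i}$. Write $f=f_1+f_2$ with $f_1=f1_{2B_i}$. Extend $b$ and $w$ from a cube containing $2B_i$ to a $BMO$ function and an $A_p$ weight. Since $\mathcal R$ is a Calderón–Zygmund operator, the classical weighted commutator theorem gives
$$\|[b,\mathcal R]f_1\|_{L^p(B_i,w)}\lesssim\|f_1\|_{L^p(w)}.$$

Choose $\theta<\theta'<1$ such that $(W_\theta)$ holds. By (2.12), Lemma 2.3 and $U\approx m$,
$$|[b,\mathcal R]f_2|\lesssim|b-b_i|\,S_if+S_i((b-b_i)f)\quad\text{on }B_i.$$
The weighted John–Nirenberg inequality and (8.1) give $\int_{B_i}|b-b_i|^pw\lesssim w(B_i)$ and
$$\int_{B_j}|b-b_i||f|\lesssim N(x_i,x_j)^C\,\|f1_{B_j}\|_{L^p(w)}\,\sigma(B_j)^{1/p'}.$$
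Lemma 3.2 handles the first term. Its proof handles the second, since the extra power of $N$ is absorbed by (2.5).

**Necessity.** We use the median method of [LOR]. Let $B$ and $B_+$ be as in §5.2. By Lemma 2.2 and $U\approx m$, for small $\eta$ we have $\partial_{x_1}k\gtrsim r^{-n}$ on $B\times B_+$.

Let $\alpha$ be a median of $b$ on $B_+$, and let $E=\{y\in B_+:b(y)\le\alpha\}$. Then $|[b,\mathcal R]1_E|\gtrsim(b-\alpha)_+$ on $B$. Hence
$$\int_B(b-\alpha)_+\lesssim w(B_+)^{1/p}\sigma(B)^{1/p'}\lesssim|B|.$$
The same argument applies to $(\alpha-b)_+$. By the opening observation, $b\in BMO_\infty(\rho)$. ∎
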